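# How many samples distinguish Boson-Sampling from uniform noise?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogolin, Kliesch, Aolita and Eisert showed that symmetric algorithms need $\Omega(e^{n/2})$ samples to tell Haar-random Boson-Sampling with $n$ photons in $m$ modes from the uniform distribution, if $m$ grows faster than $n^3$ ($n^2$ after post-selection). We determine this sample complexity. For every $m\ge n$ it is of order $\sqrt{D/\min\{n,m/n\}}$, where $D$ is the number of outcomes. For $m/n\to\infty$ we obtain the leading constant and the optimal bias for every sample size, with and without post-selection. The main step is a proof that the collision probability of a single typical network is asymptotic to its Haar average. We then drop the symmetry assumption. For $m\ge 2n$, an arbitrary algorithm holding $b$ bits of information about the network needs $\Theta(1+m/(b+\sqrt m))$ samples.

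## 1 Introduction

Boson-Sampling [2] is believed to be classically hard, and its output is difficult to check. A minimal demand on any check is that it should reject a device that produces uniform noise. Ref. [1] asked how many samples this takes, and how the answer depends on what the certifier knows. We consider two settings.

**Symmetric algorithms.** The decision depends only on how often outcomes repeat. The main result of Ref. [1] is a lower bound of $\Omega(e^{n/2})$ samples for $m\in\Omega(n^\nu)$ with $\nu>3$, or $\nu>2$ after post-selection. Its authors conjectured that the underlying flatness bound holds for all $\nu>2$.

**Limited a priori knowledge.** The algorithm is arbitrary, but receives only $b$ bits about the network. The case $b=0$ is a black box. Ref. [1] left open how much such knowledge helps.

Aaronson and Arkhipov [3] showed that a certifier who knows the row norms of the network achieves constant bias from one sample if $m\gg n^{5.1}$. They also showed that polynomially many samples suffice for algorithms invariant under relabeling the modes. Refs. [4, 6] prove exponential lower bounds for a different task, certification against all distant distributions.

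Closest to our first result are the exact Haar averages of the collision probability found by Mhiri et al. [5] and Kolarovszki et al. [6]. With Markov's inequality they give a lower bound for symmetric algorithms. They give neither an upper bound nor a constant, because the average could be carried by rare networks. This is a real concern, as the higher normalized moments of random permanents grow exponentially [7, 8].

We show that the average is typical whenever $m/n\to\infty$, and thereby solve the first setting (Theorem 2). We also prove the flatness conjecture for all $\nu>1$ (Theorem 6), and we solve the second setting up to constant factors (Theorem 3).

Section 2 fixes notation and Section 3 states the main results. Section 4 reduces symmetric testing to the collision probability. Sections 5–7 treat flatness, the average collision probability and its fluctuations. Section 8 covers limited a priori knowledge.

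## 2 Setting and notation

The letters $c,C$ denote positive absolute constants that may change from line to line, and $(x)_j=x(x+1)\cdots(x+j-1)$. Operator norms $\|\cdot\|$ are Hilbert–Schmidt norms.

Let $m\ge n$. Let $\Phi$ be the set of outcomes $S=(s_1,\dots,s_m)$ with $\sum_is_i=n$, and $\Phi^*$ the subset with all $s_i\le1$. Their sizes satisfy
$$(m/n)^n\le D^*=\binom mn\le D=\binom{m+n-1}{n}\le(2em/n)^n. \tag{1}$$
We regard Fock states as vectors in $(\mathbb C^m)^{\otimes n}$ and put
$$P_U(S)=|\langle S|U^{\otimes n}|1_n\rangle|^2,\qquad 1_n=(1,\dots,1,0,\dots,0).$$
The post-selected distribution $P_U^*$ is $P_U$ conditioned on $\Phi^*$. Throughout, $U$ has the Haar law $\mu_H$. By Schur's lemma $\mathbb EP_U$ is the uniform distribution $\mathcal U$ on $\Phi$. Define
$$\kappa=D\,\mathbb E\|P_U\|_2^2,\qquad \kappa^*=D^2\,\mathbb EP_U(1_n)^2,\qquad F(M)=\int_0^ne^{-(n^2-y^2)/M}\,dy .$$
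One has $F(M)\sim n$ for $M\gg n^2$, and $F(M)\sim M/(2n)$ for $M\ll n^2$.

**Algorithms.** An algorithm *succeeds* if it accepts the target distribution with probability at least $2/3$, and the uniform distribution on the same set with probability at most $1/3$. It is *symmetric* if it is invariant under reordering the samples and relabeling the sample space [1]. Let $l_{\rm sym}(P)$ be the least number of samples with which a symmetric algorithm succeeds on $P$. Let $\Delta_l(P)$ be the largest difference of the two acceptance probabilities that such an algorithm achieves with $l$ samples. Both optima allow the algorithm to depend on $P$.

**Representations.** For a partition $\nu\vdash N$, let $R_\nu$ be the corresponding irreducible representation of $U(m)$ and $\Pi_\nu$ its isotypic projector in $(\mathbb C^m)^{\otimes N}$. Its dimension is $D_\nu=f_\nu[m]_\nu/N!$. Here $f_\nu$ counts standard tableaux and $[m]_\nu=\prod_{(i,j)\in\nu}(m+j-i)$. Put $\mathcal T(A)=\mathbb E\,U^{\otimes N}AU^{\dagger\otimes N}$. Schur–Weyl duality and Fourier inversion on the symmetric group give (see [9])
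$$\sum_{\sigma}\operatorname{Tr}(\sigma^{-1}A)\,\sigma=\sum_\nu[m]_\nu\Pi_\nu\mathcal T(A),\qquad \sum_\sigma|\operatorname{Tr}\sigma A|^2=\sum_\nu[m]_\nu\|\Pi_\nu\mathcal T(A)\|^2, \tag{2}$$
where $\sigma$ runs over permutations of the $N$ tensor factors.

**Geometry.** Since $P_U$ ignores a global phase, we may work on $SU(m)$. With the Hilbert–Schmidt metric it has Ricci curvature $m/2$. Let $h_\tau$ be the kernel of the heat semigroup $e^{\tau\Delta}$, $W_2$ the Wasserstein distance, and KL the relative entropy. We use the following standard facts [11, 12].

- **(G1)** $\operatorname{Var}f\le(2/m)\,\mathbb E|\nabla f|^2$. If $f$ is 1-Lipschitz, then $\Pr[f\le\mathbb Ef-x]\le e^{-mx^2/4}$.
- **(G2)** $W_2^2(\pi,\mu_H)\le(4/m)\,\mathrm{KL}(\pi\|\mu_H)$, and $W_2^2(\pi,h_\tau(V,\cdot))\le4\tau\,\mathrm{KL}(\pi\|h_\tau(V,\cdot))$ for every $V$.
- **(G3)** $W_2^2(\pi,\pi h_\tau)\le\tau\,\mathrm{KL}(\pi\|\mu_H)$.

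For (G3), the Wasserstein speed of the heat flow is at most the square root of the Fisher information, whose time integral is at most KL. The Hellinger distance $H(P,Q)=\|\sqrt P-\sqrt Q\|_2$ satisfies $\|P-Q\|_1\le2H(P,Q)$.

**Lemma 1 (Stability).** *We have $H(P_U,P_V)\le\sqrt2\,\operatorname{dist}(U,V)$. Under $P_U$, the vector $S$ has mean $q$, where $q_i=\sum_{j\le n}|U_{ij}|^2$, and covariance at most $2\operatorname{diag}(q)$.*

*Proof.* For Hermitian $A$, the variance of $\sum_{jk}A_{jk}a_j^\dagger a_k$ in $|1_n\rangle$ is
$$\sum_{k\le n}\sum_{j\ne k}|A_{jk}|^2(1+\mathbf 1_{j\le n})\le2\sum_{k\le n}\sum_j|A_{jk}|^2 .$$
Up to a phase, this variance is the squared speed of the output state along the geodesic $Ue^{i\tau A}$. This proves the first claim. For the second, take $A=U^\dagger\operatorname{diag}(x)U$ with $x\in\mathbb R^m$. The mean is then $x\cdot q$, and the right-hand side is $2\sum_ix_i^2q_i$. ∎

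## 3 The sample complexity of Boson-Sampling versus uniform noise

**Theorem 2 (Symmetric algorithms).** *Let $n\to\infty$.*

*(a) If $m/n\to\infty$, then, in probability over $U$,*
$$\frac{l_{\rm sym}(P_U)}{\sqrt{2\ln2\;D/F(2m)}}\to1,\qquad \sup_l\Big|\Delta_l(P_U)-\Big(1-e^{-l^2F(2m)/(2D)}\Big)\Big|\to0 .$$
*The same holds for $P_U^*$, with $D^*$ in place of $D$ and $F(m)$ in place of $F(2m)$.*

*(b) If $n\le m\le Kn$ for a fixed $K$, then for every $\delta>0$ there is $c'=c'(K,\delta)>0$ such that $c'\sqrt D\le l_{\rm sym}(P_U)\le C\sqrt D$ with probability at least $1-\delta-o(1)$.*

*Proof.* Part (a) follows from Lemma 4 and Corollary 11. In (b), the lower bound follows from Eq. (3), Lemma 7 and Markov's inequality. The upper bound is Lemma 5. ∎

For $m=n^\nu$ with any $\nu>1$, the answer is $n^{(\nu-1)n/2}e^{n/2+o(n)}$. For $\nu>2$ it is asymptotic to $\sqrt{2\ln2\,D/n}$. Section 5 shows that lower bounds with almost this exponent fail only with supra-exponentially small probability, as in Ref. [1].

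For the second setting, let $l_b$ be the least number of samples for which there is a measurable map $a:U(m)\to\{0,1\}^b$ and a successful algorithm whose input consists of $a(U)$ and the samples. Acceptance probabilities now include the draw of $U$. No computational limit is imposed.

**Theorem 3 (Arbitrary algorithms with limited knowledge).** *There is an absolute constant $m_0$ such that for all $n\ge1$, $m\ge\max\{2n,m_0\}$ and $b\ge0$,*
$$c\Big(1+\frac m{b+\sqrt m}\Big)\le l_b\le C\Big(1+\frac m{b+\sqrt m}\Big).$$

*Proof.* This is the content of Lemmas 13 and 14. ∎

The black box complexity is therefore $\Theta(\sqrt m)$, regardless of the photon number. The first $\sqrt m$ bits of knowledge save at most a constant factor. A test with boundedly many samples, such as that of Ref. [3], requires $\Omega(m)$ bits.

## 4 Symmetric algorithms count collisions

**Lemma 4 (Birthday law).** *Every distribution $P$ satisfies*
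$$\Delta_l(P)\le l^2\|P\|_2^2\le l^2\|P\|_\infty. \tag{3}$$
*Along a sequence of distributions on $M$ points with $M\|P\|_2^2\to\infty$ and $\|P\|_\infty/\|P\|_2\to0$,*
$$\sup_l\big|\Delta_l(P)-1+e^{-l^2\|P\|_2^2/2}\big|\to0,\qquad l_{\rm sym}(P)\,\|P\|_2\to\sqrt{2\ln2}.$$

*Proof.* Let $p$ and $p_0$ be the probabilities of a repetition among $l$ samples from $P$ and from the uniform distribution. A symmetric algorithm accepts all repetition-free inputs with the same probability $\alpha$. Hence $p-p_0\le\Delta_l\le\max\{p,p_0\}$. Since $p\le l^2\|P\|_2^2$ and $p_0\le l^2/M\le l^2\|P\|_2^2$, Eq. (3) follows.

Suppose $l\|P\|_2$ is bounded. Then $p_0\to0$. The Chen–Stein bound [14, Theorem 1], applied to the indicators that two given samples agree, gives
$$\big|1-p-e^{-\binom l2\|P\|_2^2}\big|\le l^3\big(\|P\|_2^4+\|P\|_3^3\big)\le2l^3\|P\|_\infty\|P\|_2^2\to0 .$$
The quantity $\Delta_l$ is nondecreasing in $l$, because an algorithm may discard a random sample. So the convergence extends to all $l$.

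Success requires $\alpha\le1/3+o(1)$ and $p+(1-p)\alpha\ge2/3$, hence $p\ge1/2-o(1)$. Conversely, if $p\ge1/2+\epsilon$, accept on every repetition and take $\alpha$ slightly below $1/3$. ∎

**Lemma 5 (Distance from uniform).** *For large $n$ and all $m\ge n$, we have $\|P_U-\mathcal U\|_1\ge1/20$ and $l_{\rm sym}(P_U)\le C\sqrt D$, except with probability $e^{-cm}$.*

*Proof.* Under $\mathcal U$, the mean number of singly occupied modes is
$$\frac{nm(m-1)}{(m+n-1)(m+n-2)}\ge \frac n4 .$$
So at least a quarter of the outcomes have such a mode. All but at most one of these also have an empty mode.

Fix such an $S$, and replace $U$ by $gU$, with $g\in U(2)$ Haar-random on these two modes. Given $U$, we get $DP_{gU}(S)=w\xi$, where $w$ is fixed and $\xi$ is uniform on $[0,1]$. (Ref. [3] uses a similar conditioning for Gaussian matrices.) Since $\mathbb E|w\xi-1|\ge\sqrt2-1$ for all $w\ge0$,
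$$\mathbb E\|P_U-\mathcal U\|_1\ge0.4\,(1/4-1/D).$$
Lemma 1 and (G1) give the first claim. The collision-counting test is symmetric, and it detects 1-norm distance $\epsilon$ from uniform with $O(\sqrt D/\epsilon^2)$ samples [15]. ∎

## 5 Flatness for any superlinear number of modes

**Theorem 6 (Flatness).** *For every integer $1\le k\le m/2$,*
$$\Pr\big[\|P_U\|_\infty\ge(2ekn/m)^n\big]\le D\,e^{-kn}.$$

*Proof.* We compare Haar and Gaussian moments, in the spirit of Refs. [7, 19]. Let $X$ be an $m\times m$ matrix of independent standard complex Gaussians. Put $g=\langle S|X^{\otimes n}|1_n\rangle$ and $A=(|1_n\rangle\langle1_n|)^{\otimes k}$.

By Wick's formula, $\mathbb EX^{\otimes kn}AX^{\dagger\otimes kn}$ is the first sum in Eq. (2). Each $\Pi_\nu\mathcal T(A)$ is positive semidefinite, and vanishes if $\nu$ has more than $k$ rows. Therefore
$$\mathbb E|g|^{2k}\ge(m-k+1)^{kn}\,\mathbb EP_U(S)^k .$$
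The same identity with $k=1$ gives $\mathbb E|g|^2=(m)_n/D=n!$.

The function $g$ is linear in each of the first $n$ columns of $X$. Write $g=\sum_iX_{i1}g_i$. Given the other columns, $g$ is Gaussian with variance $\sum_i|g_i|^2$. Minkowski's inequality then gives $\|g\|_{2k}^2\le(k!)^{1/k}\sum_i\|g_i\|_{2k}^2$. Iterating over the columns yields $\mathbb E|g|^{2k}\le(k!)^n(n!)^k$.

Thus $\mathbb EP_U(S)^k\le(2kn/m)^{kn}$. Apply Markov's inequality and a union bound over $S$. ∎

Suppose $m/n\to\infty$. Three choices of $k$ are useful.

- With $k=\lfloor m/(2e^3n)\rfloor$, we get $\|P_U\|_\infty\le e^{-2n}$ except with probability $e^{-cm}$. This proves the conjecture of Ref. [1].
- With $k=\lceil(m/n)^\gamma\rceil$ and $0<\gamma<1$, Eq. (3) gives $l_{\rm sym}(P_U)\ge D^{(1-\gamma)/2-o(1)}$ except with probability $e^{-cn(m/n)^\gamma}$. For $m\ge n^2$ this carries over to $P_U^*$. Indeed, $P_U(\Phi^*)$ then has mean $D^*/D\ge c$ and concentrates by Lemma 1 and (G1).
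- With $k=\lceil\ln(2em/n)\rceil+1$, we get, except with probability $e^{-n}$,
$$\|P_U\|_\infty\le\big(C(n/m)\ln(m/n)\big)^n. \tag{4}$$

## 6 The average collision probability

Exact second moments are due to Refs. [5, 6], and the two-copy decomposition below is that of Ref. [6]. We include a derivation because we need asymptotics along arbitrary sequences, also after post-selection.

**Lemma 7 (Haar averages).** *For all $m\ge n$, $\kappa\le C\min\{n,m/n\}$. If $n\to\infty$ and $m/n\to\infty$, then $\kappa\sim F(2m)$ and $\kappa^*\sim F(m)$.*

*Proof.* Two copies of the $n$-photon space contain each $R_\lambda$ with $\lambda=(n+J,n-J)$, $0\le J\le n$, exactly once. Put $p_J(S)=\|\Pi_\lambda|S\rangle^{\otimes2}\|^2$. Schur orthogonality gives
$$\mathbb EP_U(S)^2=\sum_J\frac{p_J(S)\,p_J(1_n)}{D_\lambda},\qquad D_\lambda=(2J+1)\frac{(m)_{n+J}(m-1)_{n-J}}{(n+J+1)!\,(n-J)!}. \tag{5}$$

Under the group $SU(2)$ that mixes the two copies, $R_\lambda$ is the spin-$J$ sector. Mode $i$ of $|S\rangle^{\otimes2}$ is the spin-$s_i$ state of weight zero. Taking the expectation of a rotation shows that
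$$\sum_Jp_J(S)L_J(x)=\prod_iL_{s_i}(x),$$
where $L_J$ is the Legendre polynomial. For $S=1_n$ the right-hand side is $x^n$. Summed over $S$, it is the Gegenbauer polynomial $C_n^{(m/2)}(x)$. By the connection formulas [13], only $J=n-2r$ contributes, and
$$p_J(1_n)=\frac{(2J+1)\,n!}{(n-J)!!\,(n+J+1)!!},\qquad \sum_Sp_J(S)=p_J(1_n)\,\frac{2^n(\frac m2)_{n-r}(\frac{m-1}2)_r}{n!}.$$
Hence $\kappa=\sum_Ju_J\rho_J$ and $\kappa^*=\sum_Ju_J\rho_J^*$, summed over $J\equiv n \pmod 2$, with
$$u_J=(2J+1)\frac{(n-J-1)!!\,(n+J)!!}{(n-J)!!\,(n+J+1)!!},$$
$$\rho_J=\frac{(m)_n}{2^n(\frac{m+1}2)_{n-r}(\frac m2)_r},\qquad \rho_J^*=\frac{(m)_n^2}{(m)_{n+J}(m-1)_{n-J}}.$$

Wallis' formula gives $u_J\le C(J+1)/\sqrt{n(n-J+1)}$. It also gives $u_J\sim2J/\sqrt{n^2-J^2}$ when $J$ and $n-J$ tend to infinity. Moreover $\rho_0=1$ for even $n$, $\rho_1=1-1/(m+n)$ for odd $n$, $\rho_0^*=(m+n-1)/(m-1)$, and
$$\frac{\rho_{J+2}}{\rho_J}=1-\frac{2J+3}{m+n+J+1},\qquad\frac{\rho^*_{J+1}}{\rho_J^*}=1-\frac{2J+2}{m+n+J}.$$
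So $\rho_J,\rho_J^*\le Ce^{-cJ^2/m}$, which gives the bound on $\kappa$.

If $m/n\to\infty$, then $\ln\rho_J=-(1+o(1))J^2/(2m)+o(1)$ and $\ln\rho_J^*=-(1+o(1))J^2/m+o(1)$, uniformly in $J$. Rescale $J$ by $\min\{n,\sqrt m\}$. The bounds above control the tails and the endpoint $J=n$. The two sums are therefore asymptotic to
$$\int_0^n\frac{J\,e^{-J^2/M}}{\sqrt{n^2-J^2}}\,dJ=F(M),$$
with $M=2m$ and $M=m$, respectively. ∎

## 7 The collision probability is self-averaging

The strategy is to expand $P_U(S)^2$ into irreducible components as a function of $U$. We show that averaging over relabelings of the modes makes every nontrivial component small. No Gaussian approximation is used.

Let $m\ge12$. For partitions $\alpha,\beta\vdash d$ with at most two rows, let $\mu=(\alpha,\beta)$ denote the irreducible representation with highest weight $(\alpha_1,\alpha_2,0,\dots,0,-\beta_2,-\beta_1)$. We call $d$ its degree. It occurs in $R_\alpha\otimes R_\beta^*$, so its dimension obeys
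$$D_\mu\le D_\alpha D_\beta\le f_\alpha f_\beta(m+d)^{2d}/d!^2. \tag{6}$$
Let $\lambda,\lambda'\vdash N$ have at most two rows. By Koike's rule [10], the multiplicity of $(\alpha,\beta)$ in $R_\lambda\otimes R_{\lambda'}^*$ is $\sum_\zeta c^\lambda_{\zeta\alpha}c^{\lambda'}_{\zeta\beta}$, in terms of Littlewood–Richardson coefficients, and nothing else occurs. In particular, degree $d$ occurs only if $|\lambda_1-\lambda_1'|\le d\le N$.

Write $A_\mu$ for the $\mu$-isotypic part of an operator $A$ under conjugation. For $t\in\mathbb N^m$ and a group $\Gamma$ of mode permutations, put
$$\Theta_d(t,\Gamma)=\sum_{w\in\mathbb N^m,\ \sum_iw_i=d}\ \frac1{|\Gamma w|}\prod_i\binom{t_i}{w_i}.$$

**Lemma 8 (Size of an isotypic part).** *Let $x$ and $x'$ be unit vectors of the same weight $t$ in the ranges of $\Pi_\lambda$ and $\Pi_{\lambda'}$. Let $A$ be the average of $g\,xx'^\dagger g^\dagger$ over $g\in\Gamma$. For $\mu=(\alpha,\beta)$ of degree $d$,*
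$$\|A_\mu\|^2\le\frac{D_\mu\,d!\,f_\alpha f_\beta}{(m-3)^d\sqrt{D_\lambda D_{\lambda'}}}\;\Theta_d(t,\Gamma).$$

*Proof.* Fix copies of $R_\alpha$ and $R_\beta$ in $(\mathbb C^m)^{\otimes d}$. Realize the dual of $\mu$ as a space $\mathcal E$ of operators from $R_\alpha$ to $R_\beta$. Every contraction of an upper with a lower index vanishes on $\mathcal E$ by Schur's lemma, since its target contains no representation of degree $d$. For an orthonormal basis $\{e\}$ of $\mathcal E$, Schur orthogonality gives
$$\|A_\mu\|^2=D_\mu\sum_e\|\mathcal T(e\otimes A)\|^2. \tag{7}$$

The operator $A$ is the average of $xx'^\dagger$ over the group $G$ generated by $\Gamma$ and the diagonal unitaries. Inside $\mathcal T$, this average can be moved onto $e$. So in Eq. (7) we may replace $A$ by $xx'^\dagger$ and sum over an orthonormal basis of the $G$-invariant part of $\mathcal E$ only.

*Step 1: removing the extra factors.* Only diagrams $\nu\supset\lambda$ with at most four rows contribute to $\mathcal T(e\otimes xx'^\dagger)$. They satisfy $[m]_\nu\ge[m]_\lambda(m-3)^d$. Thus Eq. (2) gives
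$$[m]_\lambda(m-3)^d\,\|\mathcal T(e\otimes xx'^\dagger)\|^2\le\sum_\sigma|\operatorname{Tr}\sigma(e\otimes xx'^\dagger)|^2 ,$$
where $\sigma$ permutes $d+N$ factors.

Since $e$ is traceless, a term vanishes unless $\sigma$ moves all $d$ factors of $e$ into the other $N$ positions. Such a $\sigma$ is uniquely of the form $\sigma'\omega_I$. Here $I$ is an ordered tuple of $d$ distinct positions among the $N$, $\omega_I$ swaps them with the factors of $e$, and $\sigma'$ permutes the $N$ positions. The trace then equals $\operatorname{Tr}(\sigma'e_Ixx'^\dagger)$, where $e_I$ is $e$ acting on the positions $I$.

For any vector $y$, the operator $\mathcal T(yx'^\dagger)$ is supported on $\lambda'$. It is the identity on $R_{\lambda'}$ tensored with $D_{\lambda'}^{-1}\operatorname{Tr}_{R_{\lambda'}}(yx'^\dagger)$, so its squared norm is at most $\|y\|^2/D_{\lambda'}$. Applying Eq. (2) to the sum over $\sigma'$ gives
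$$\|\mathcal T(e\otimes xx'^\dagger)\|^2\le\frac{[m]_{\lambda'}}{[m]_\lambda(m-3)^dD_{\lambda'}}\sum_I\|e_Ix\|^2. \tag{8}$$

*Step 2: using the symmetry.* A $G$-invariant $e$ is block diagonal in the weight spaces. Let $e^{(w)}$ be its block of weight $w$. Let $E_w$ be the projector onto weight $w$ in $(\mathbb C^m)^{\otimes d}$.

Weight multiplicities of $R_\alpha$ are at most $f_\alpha$, so the block is spanned by at most $f_\alpha f_\beta$ matrix units. The $G$-average of one such unit is a mean of $|\Gamma w|$ orthogonal operators of norm at most one. Its squared norm is therefore at most $1/|\Gamma w|$. Bessel's inequality gives $\sum_e\|e^{(w)}\|^2\le f_\alpha f_\beta/|\Gamma w|$, and hence
$$\sum_ee^\dagger e\le f_\alpha f_\beta\sum_wE_w/|\Gamma w| .$$
On vectors of weight $t$, the operator $\sum_I(E_w)_I$ is the scalar $d!\prod_i\binom{t_i}{w_i}$. It follows that
$$\sum_e\sum_I\|e_Ix\|^2\le d!\,f_\alpha f_\beta\,\Theta_d(t,\Gamma).$$

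*Step 3: symmetrizing.* Insert this bound into Eqs. (7) and (8). The same argument for $A^\dagger$ bounds the same norm with $\lambda$ and $\lambda'$ exchanged. The geometric mean of the two bounds is the claim. ∎

**Lemma 9 (Averaging over an orbit).** *Let $k\in\{1,2\}$, and let $g_S(U)$ be the average of $P_U(S')^k$ over all mode relabelings $S'$ of $S$. Put $\Lambda=2^{34}$ and $\theta(S)=m^{-1}\sum_i(\Lambda^{s_i}-1)$. Then*
$$\mathbb E|g_S-\mathbb Eg_S|\le3\sqrt{\theta(S)}\;\mathbb Eg_S .$$

*Proof.* Put $N=kn$, $r_\lambda=\Pi_\lambda|S\rangle^{\otimes k}$ and $v_\lambda=\Pi_\lambda|1_n\rangle^{\otimes k}$. As in Eq. (5),
$$\mathbb Eg_S=\sum_\lambda\gamma_\lambda,\qquad\gamma_\lambda=\|r_\lambda\|^2\|v_\lambda\|^2/D_\lambda .$$
Moreover, $g_S$ is the sum over $\lambda,\lambda'$ of the functions
$$\phi(U)=\operatorname{Tr}\big(A^\dagger U^{\otimes N}BU^{\dagger\otimes N}\big).$$
Here $A$ is the average of $r_\lambda r_{\lambda'}^\dagger$ over all mode permutations, and $B=v_\lambda v_{\lambda'}^\dagger$ is invariant under permutations of the first $n$ modes.

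By Schur orthogonality and Cauchy–Schwarz, the $\mu$-component of $\phi$ has squared $L^2$ norm at most $\|A_\mu\|^2\|B_\mu\|^2/D_\mu$. Apply Lemma 8 to both factors. Write $\Theta_d=\Theta_d(kS,\operatorname{Sym}(m))$ for the factor belonging to $A$. The factor belonging to $B$ is at most $4^d$, because at most $d/2+1$ orbits contribute, each by at most $2^d$.

Since $d\le2m$, we have $(m+d)/(m-3)\le4$. Using Eq. (6), the $\mu$-component has squared norm at most
$$16^d(f_\alpha f_\beta)^3\,4^d\,\Theta_d\,\gamma_\lambda\gamma_{\lambda'} .$$
Two-row shapes satisfy $\sum_\alpha f_\alpha\le2^d$. So the degree-$d$ part of $\phi$ has norm at most $2^{6d}\sqrt{\Theta_d\gamma_\lambda\gamma_{\lambda'}}$.

This part vanishes unless $|\lambda_1-\lambda_1'|\le d$. The sum of $\sqrt{\gamma_\lambda\gamma_{\lambda'}}$ over such pairs is at most $(2d+1)\mathbb Eg_S\le4^d\,\mathbb Eg_S$. Different degrees are orthogonal, and the degree-zero part is the mean. Hence
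$$\frac{\operatorname{Var}g_S}{(\mathbb Eg_S)^2}\le\sum_{d\ge1}2^{16d}\Theta_d\le\sum_{j\ge1}\binom mj^{-1}\sum_{|T|=j}\ \prod_{i\in T}\big((1+2^{16})^{2s_i}-1\big)\le\sum_{j\ge1}\theta(S)^j .$$
The second step groups the weights $w$ by their support $T$ and uses that the orbit of $w$ has at least $\binom m{|T|}$ elements. The third step is Maclaurin's inequality.

This proves the claim for $\theta\le1/2$. Otherwise use $\mathbb E|g_S-\mathbb Eg_S|\le2\,\mathbb Eg_S$. ∎

**Theorem 10 (Self-averaging).** *If $m\ge16\Lambda n$, each of the random variables $\|P_U\|_2^2$, $\sum_{S\in\Phi^*}P_U(S)^2$ and $P_U(\Phi^*)$ satisfies*
$$\mathbb E|X-\mathbb EX|\le C\sqrt{n/m}\;\mathbb EX .$$

*Proof.* The set $\Phi^*$ is a single orbit with $\theta\le\Lambda n/m$, which settles the last two cases.

For the first, let $Q$ be the distribution on $\Phi$ proportional to $\mathbb EP_U(S)^2$. Since $\|P_U\|_2^2=\sum_Sg_S$ with $k=2$, Lemma 9 and Jensen's inequality bound the relative deviation by $3(\mathbb E_Q\theta)^{1/2}$. We claim that
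$$Q(s_1=t)\le(8n/m)^t\qquad(t\ge1). \tag{9}$$
By symmetry this gives $\mathbb E_Q\theta\le\sum_{t\ge1}(8\Lambda n/m)^t\le16\Lambda n/m$, as required.

For $t=1$, use $\mathbb E_Qs_1=n/m$. Now let $s_1=t\ge2$ and choose $t-1$ empty modes of $S$. Form $S'$ by placing one photon in each of them and leaving one in mode 1.

Replace $U$ by $gU$, with $g\in U(t)$ Haar-random on these $t$ modes. Given $U$, the amplitudes of $S$ and $S'$ are two coordinates of $g^{\otimes t}\psi$, for one vector $\psi$ in the $t$-photon space. That space is irreducible of dimension $M\le4^t$. Both squared amplitudes are therefore at most $\|\psi\|^2$ and have mean $\|\psi\|^2/M$. Their second moments lie between $\|\psi\|^4/M^2$ and $\|\psi\|^4/M$. It follows that $Q(S)\le4^tQ(S')$.

Each $S$ admits at least $\binom{m-n}{t-1}$ choices of empty modes, and each $S'$ arises at most $\binom n{t-1}$ times. Thus
$$Q(s_1=t)\le4^t\Big(\frac n{m-n}\Big)^{t-1}Q(s_1=1),$$
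which implies Eq. (9). ∎

**Corollary 11 (Typical networks).** *If $n\to\infty$ and $m/n\to\infty$, then in probability*
$$\frac{D\|P_U\|_2^2}{F(2m)}\to1,\qquad\frac{D^*\|P_U^*\|_2^2}{F(m)}\to1,$$
*and both distributions satisfy the hypotheses of Lemma 4.*

*Proof.* The limits follow from Theorem 10 and Lemma 7, since $\mathbb EP_U(\Phi^*)=D^*/D$ and $\mathbb E\sum_{\Phi^*}P_U(S)^2=D^*\kappa^*/D^2$. Both $F(m)$ and $F(2m)$ tend to infinity.

By Eq. (1), with high probability $\sum_{\Phi^*}P_U(S)^2\ge(cn/m)^n$. Together with Eq. (4), this bounds $\|P\|_\infty/\|P\|_2$ for either distribution by $\big(C\sqrt{n/m}\,\ln(m/n)\big)^n$, which tends to zero. ∎

## 8 Sample complexity with limited a priori knowledge

Write $U=e^{i\varphi}V$, with $V$ Haar-random on $SU(m)$ and $\varphi$ an independent uniform phase. Let $S_1,S_2,\dots$ be samples from $P_V$. Let $\pi_t$ be the posterior of $V$ given $a(U)$ and $S_{<t}=(S_1,\dots,S_{t-1})$.

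Lemma 1 and the joint convexity of $H^2$ give, for any two laws $\pi,\pi'$,
$$H^2\Big(\int P_V\,d\pi,\int P_V\,d\pi'\Big)\le2W_2^2(\pi,\pi'). \tag{10}$$
So it suffices to show that the posterior moves slowly.

**Lemma 12 (Displacement of the posterior).** *For $m\ge\max\{n,m_0\}$ and $1\le t\le\sqrt m$,*
$$\mathbb EW_2^2(\pi_t,\mu_H)\le C(b+t)/m .$$

*Proof.* Draw $V_\tau$ from $h_\tau(V,\cdot)$. In terms of mutual information, put
$$\mathcal I(\tau)=I(V_\tau;a,S_{<t})=\mathbb E\,\mathrm{KL}(\pi_th_\tau\|\mu_H).$$
Jensen's inequality gives $I(V;S_1)\le\ln\kappa$, and $\ln\kappa\le C\ln m$ by Lemma 7. The samples are independent given $V$, so $\mathcal I(0)\le b+Ct\ln m$. Using (G2) at this point would lose a logarithm. We remove it by following the heat flow over dyadic times.

Let $\tau_k=2^{-k}/m$ for $0\le k\le k_0=\lceil\log_2\ln m\rceil$. We claim that
$$\mathcal I(\tau_k)\le b+Ct(k+1). \tag{11}$$
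Granting this, (G2), (G3) and the triangle inequality give
$$\big(\mathbb EW_2^2(\pi_t,\mu_H)\big)^{1/2}\le\sqrt{\tau_{k_0}\mathcal I(0)}+\sum_{k=1}^{k_0}\sqrt{\tau_k\mathcal I(\tau_k)}+\sqrt{4\mathcal I(\tau_0)/m}\le C\sqrt{(b+t)/m}.$$

To prove Eq. (11), fix $\tau=\tau_k$. The chain rule gives $\mathcal I(\tau)\le b+\sum_{i<t}I(V_\tau,S_{<i};S_i)$. Let $S$ be uniform on $\Phi$ and independent of everything else, and put
$$y=D\,\mathbb E[P_V(S)\mid S,V_\tau,S_{<i}],\qquad z=D\,\mathbb E[P_V(S)\mid S,V_\tau].$$
The $i$-th term equals $\mathbb E\,y\ln y$. Also $\mathbb Ey=\mathbb Ez=1$ and $\mathbb Ey^2\le\kappa$.

*Step 1: $y$ is close to $z$.* Given $V_\tau$, the law of $V$ is $h_\tau(V_\tau,\cdot)$. By Eq. (10) and (G2),
$$\mathbb E(\sqrt y-\sqrt z)^2\le8\tau\,I(V;S_{<i}\mid V_\tau)\le8\tau t\ln\kappa\le C\ln m/\sqrt m .$$
On the event $\{y>4z\}$ we have $y\le4(\sqrt y-\sqrt z)^2$. Hence $p=\mathbb E[y;\,y>4z]\le C\ln m/\sqrt m$. By Jensen's inequality, this event contributes at most $p\ln(\kappa/p)\le C$ to $\mathbb E\,y\ln y$. Its complement contributes at most
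$$\mathbb E\,4z\ln(1+4z)\le4\ln(1+4\,\mathbb Ez^2).$$

*Step 2: the second moment of $z$.* The operators on the $n$-photon space contain each $\mu_j=((j),(j))$, $0\le j\le n$, exactly once. On $\mu_j$, the operator $-\Delta$ has eigenvalue $2j(m+j-1)\ge2jm$. With $B=|1_n\rangle\langle1_n|$, Schur orthogonality gives
$$\mathbb Ez^2\le\sum_jw_je^{-4jm\tau},\qquad w_j=\frac{D\,\|B_{\mu_j}\|^2}{D_{\mu_j}}\sum_S\big\|(|S\rangle\langle S|)_{\mu_j}\big\|^2,\qquad\sum_jw_j=\kappa .$$
The operators $|S\rangle\langle S|$ are an orthonormal basis of the zero-weight space. So the sum over $S$ is the zero-weight multiplicity of $\mu_j$, which is at most $(m)_j/j!$.

Apply Lemma 8 to $B$, with $\Gamma$ permuting the first $n$ modes, so that $\Theta_j=1$. It yields $w_j\le(m)_j/(m-3)^j$, which is bounded for $j\le\sqrt m$. Since $m\tau=2^{-k}\ge1/(2\ln m)$,
$$\mathbb Ez^2\le C2^k+\kappa\,e^{-2\sqrt m/\ln m}\le C2^k .$$
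Thus $\mathbb E\,y\ln y\le C(k+1)$, which proves Eq. (11). ∎

**Lemma 13 (Lower bound).** *For $m\ge\max\{n,m_0\}$, we have $l_b\ge\max\{1,\,cm/(b+\sqrt m)\}$.*

*Proof.* We use the Hellinger chain rule of Jayram [16], in the form of Ref. [17, Lemma D.2]. For two laws $\mathbb P,\mathbb Q$ of a finite sequence, $H^2(\mathbb P,\mathbb Q)$ is at most an absolute constant times the sum of the $\mathbb P$-expected squared Hellinger distances between their successive conditional laws. A related use of Hellinger distance appears in communication lower bounds for estimation [18].

Let $\mathbb P$ and $\mathbb Q$ be the laws of $(a,S_1,\dots,S_l)$ under the two hypotheses. The law of $a$ is the same under both. The conditional laws of $S_t$ are $\int P_V\,d\pi_t$ and $\mathcal U=\int P_V\,d\mu_H$. For $l\le\sqrt m$, Eq. (10) and Lemma 12 give
$$H^2(\mathbb P,\mathbb Q)\le C\,l\,(b+\sqrt m)/m .$$
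Success requires $H(\mathbb P,\mathbb Q)\ge1/3$, and at least one sample. ∎

**Lemma 14 (Upper bound).** *For $m\ge\max\{2n,m_0\}$, we have $l_0\le C\sqrt m$, and $l_b\le Cm/b$ whenever $\sqrt m\le b\le m$.*

Since $l_b$ is nonincreasing in $b$, this covers all $b$.

*Proof.* Following Ref. [3], we use the row norms $q_i$. Put $\delta_i=q_i-n/m$. As $q_i$ has the $\mathrm{Beta}(n,m-n)$ law,
$$\mathbb E\delta_i^2\asymp n/m^2,\qquad\mathbb E\delta_i^4\le Cn^2/m^4,\qquad\mathbb Eq_i^2\le Cn^2/m^2 .$$
Hölder's inequality then gives $\mathbb E|\delta_i|\ge c\sqrt n/m$ and $\mathbb E\delta_i^2q_i\le Cn^2/m^3$. A function $f$ of $q$ has $|\nabla f|^2\le4\sum_i(\partial_if)^2q_i$.

Let $Y$ be the mean of $S-(n/m)(1,\dots,1)$ over $l$ samples. Under $P_U$, it has mean $\delta$ and covariance at most $2\operatorname{diag}(q)/l$, by Lemma 1. Under $\mathcal U$, it has mean zero and covariance at most $\frac{n(m+n)}{m(m+1)l}\le\frac{2n}{ml}$ times the identity.

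*With $b$ bits.* Let $a$ list the signs of $\delta_1,\dots,\delta_b$, and put $T=\sum_{i\le b}\operatorname{sign}(\delta_i)Y_i$. Under Boson-Sampling its conditional mean is $\sum_{i\le b}|\delta_i|$, so $\mathbb ET\ge cb\sqrt n/m$. By (G1) and the covariance bound,
$$\operatorname{Var}T\le C\Big(\frac{bn}{m^2}+\frac{bn}{ml}\Big)\le C\Big(\frac1b+\frac m{bl}\Big)(\mathbb ET)^2 .$$

*With no knowledge.* Compute $Y$ and $Y'$ from two separate batches of $l$ samples, and put $T=\langle Y,Y'\rangle$. Under Boson-Sampling its conditional mean is $\|\delta\|_2^2$, so $\mathbb ET\asymp n/m$. By (G1), $\operatorname{Var}\|\delta\|_2^2\le Cn^2/m^3$. The conditional variance of $T$ is at most $4\sum_i\delta_i^2q_i/l+4\sum_iq_i^2/l^2$. Hence
$$\operatorname{Var}T\le C\Big(\frac1m+\frac1l+\frac m{l^2}\Big)(\mathbb ET)^2 .$$

In both cases, under $\mathcal U$ the statistic has mean zero and its variance obeys the same upper bound. Accept if $T$ exceeds half of its Boson-Sampling mean. By Chebyshev's inequality this succeeds once $l\ge Cm/b$ or $l\ge C\sqrt m$, respectively. ∎

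## 9 Conclusion and outlook

Symmetric algorithms need of order $\sqrt{D/\min\{n,m/n\}}$ samples. For $m/n\to\infty$, their sample complexity is asymptotically the median waiting time for the first repeated outcome. Algorithms that may read the mode labels need only $\Theta(\sqrt m)$ samples, even with no knowledge of the network, and Theorem 3 gives the value of each further bit.

Theorem 10 also bears on benchmarking. The quantity $\|P_U\|_2^2$ is the ideal linear cross-entropy score of the network actually built. For $m/n\to\infty$, the Haar reference values of Refs. [5, 6] therefore apply to individual typical networks.

Three points remain open. We have not found the leading constant of $l_{\rm sym}$ for $m=\Theta(n)$. For $n\le m<2n$, we have only the lower bound on $l_b$. Finally, the constants in Theorem 10 are far too large to say anything at experimental sizes.
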